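\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Rn}{\R^n}
\newcommand{\CV}{\operatorname{Conv}(\Rn)}
\newcommand{\CVc}{\operatorname{Conv_c}(\Rn)}
\newcommand{\CVs}{\operatorname{Conv_{sc}}(\Rn)}
\newcommand{\CVcf}{\operatorname{Conv_c}(\Rn,\R)}
\newcommand{\CVsf}{\operatorname{Conv_{sc}}(\Rn,\R)}
\newcommand{\Sob}{W^{1,1}(\Rn)}
\newcommand{\Kn}{\mathcal K^n}
\newcommand{\Po}{\mathcal P_{(o)}}
\newcommand{\SLn}{\operatorname{SL}(n)}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\oD}{\operatorname{D}}
\newcommand{\oM}{\operatorname{M}}
\newcommand{\om}{\operatorname{m}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Ind}{\mathrm I}
\renewcommand{\d}{\,\mathrm d}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
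\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{Minkowski Valuations on Super-Coercive Convex Functions and on Sobolev Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n\ge3$, all continuous, translation invariant, $\SLn$ contravariant or covariant Minkowski valuations on finite, super-coercive, convex functions on $\Rn$ are classified. Neither monotonicity nor homogeneity is assumed. Besides functional projection and difference bodies, analogs of the moment body and the moment vector of the polar body appear. As consequences, monotonicity is removed from the classification of Colesanti, Ludwig and Mussnig on coercive functions, homogeneity is removed from Ludwig's classification on $\Sob$, and the covariant case on $\Sob$ is settled.
\bigskip

\noindent{\bf 2020 AMS subject classification:} 52B45 (26B25, 46E35, 52A41).\\
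{\bf Keywords:} Minkowski valuations, convex functions, super-coercive, projection body, moment body, Sobolev space.
\end{abstract}

\section{Introduction and Main Results}

It goes back to Minkowski that the areas of the shadows of a convex body describe another convex body. Write $\Kn$ for the non-empty, compact, convex subsets of $\Rn$ with the Hausdorff metric, and $h_K=h(K,\cdot)$ for the support function of $K\in\Kn$. The \emph{projection body} of $K$ is given by $h(\Pi K,z)=|z|\,V_{n-1}(K|z^\perp)$. The operator $\Pi$ is a \emph{Minkowski valuation}, which means that
$$\Pi K+\Pi L=\Pi(K\cup L)+\Pi(K\cap L)$$
whenever $K\cup L$ is convex. So is the \emph{difference body} operator $\oD K=K+(-K)$. Ludwig \cite{L_proj,L_mink} proved that, up to a factor, these are the only continuous, translation invariant Minkowski valuations that are $\SLn$ contravariant and covariant, respectively. Without translation invariance one also meets the \emph{moment body} and the \emph{moment vector},
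$$h(\oM K,z)=\int_K|x\cdot z|\d x,\qquad \om(K)=\int_K x\d x,$$
see \cite{L_mink,Haberl,L_areas}.

A map $\oZ$ from a space of functions on $\Rn$ to $\Kn$ is a \emph{Minkowski valuation} if
$$\oZ(u)+\oZ(v)=\oZ(u\vee v)+\oZ(u\wedge v)$$
whenever $u$, $v$, their pointwise maximum $u\vee v$ and their pointwise minimum $u\wedge v$ lie in the space. It is \emph{translation invariant} if $\oZ(u(\cdot-x))=\oZ(u)$ for all $x\in\Rn$. It is \emph{$\SLn$ contravariant} if $\oZ(u\circ\phi^{-1})=\phi^{-t}\oZ(u)$ for all $\phi\in\SLn$, and \emph{$\SLn$ covariant} if $\oZ(u\circ\phi^{-1})=\phi\oZ(u)$. The first example was the body
$$h(\Pi\langle f\rangle,z)=\int_{\Rn}|z\cdot\nabla f(x)|\d x,\qquad f\in\Sob,$$
from Zhang's affine Sobolev inequality \cite{Zhang}. Ludwig \cite{L_sob} characterized it among the continuous, contravariant, translation invariant Minkowski valuations that are homogeneous, both under dilations of the variable and under multiplication of $f$ by scalars.

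Let $\CVc$ be the space of proper, lower semicontinuous, convex functions $u:\Rn\to(-\infty,\infty]$ that are \emph{coercive}, that is, $u(x)\to\infty$ as $|x|\to\infty$. It carries the topology of epi-convergence. Let $\mathcal N_q$ be the set of non-negative Radon measures $\nu$ on $\R$ without atoms such that $\int_0^\infty t^q\d\nu(t)<\infty$. We put
\begin{align*}
h(\Pi_\nu(u),z)&=\int_\R h(\Pi\{u\le t\},z)\d\nu(t),\\
h(\oD_\nu(u),z)&=\int_\R h(\oD\{u\le t\},z)\d\nu(t),
\end{align*}
where empty sublevel sets contribute $0$. The result closest to ours is due to Colesanti, Ludwig and Mussnig, who state it in terms of $t\mapsto\nu([t,\infty))$.

\begin{theorem}[\cite{CLM_mink}]\label{thm:clm}
Let $n\ge3$. The continuous, monotone, translation invariant Minkowski valuations on $\CVc$ that are $\SLn$ contravariant are the maps $\Pi_\nu$ with $\nu\in\mathcal N_{n-1}$. Those that are $\SLn$ covariant are the maps $\oD_\nu$ with $\nu\in\mathcal N_1$.
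\end{theorem}

Here, monotone means increasing or decreasing with respect to inclusion.

For real-valued valuations more is known. Let $\CVs$ consist of the \emph{super-coercive} elements of $\CVc$, for which $u(x)/|x|\to\infty$. Let $\CVcf$ and $\CVsf$ be the corresponding spaces of finite functions. With $u^*$ the Legendre transform of $u$, set
$$\theta_u(y)=\nabla u^*(y)\cdot y-u^*(y)$$
where $u^*$ is differentiable, and $\theta_u(y)=+\infty$ where $u^*(y)=+\infty$. This defines $\theta_u$ almost everywhere; it is the height at which $u$ has slope $y$. Let $\mathcal F$ be the set of continuous $\zeta:\R\to\R$ that vanish on some half-line $[T,\infty)$, with $\zeta(+\infty)=0$.

\begin{theorem}[Mussnig \cite{M_polar,M_super}]\label{thm:mussnig}
Let $n\ge2$. On $\CVcf$ and on $\CVsf$, the non-negative, continuous, $\SLn$ and translation invariant valuations are the maps
$$u\mapsto\zeta_0(\min u)+\int_{\Rn}\zeta_1(u(x))\d x+\int_{\Rn}\zeta_2(\theta_u(y))\d y$$
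with continuous $\zeta_0,\zeta_1,\zeta_2\ge0$ such that $\int_0^\infty t^{n-1}\zeta_1(t)\d t<\infty$ and $\zeta_2\in\mathcal F$.
\end{theorem}

The space $\CVsf$ is the smallest of the four and is preserved by the Legendre transform. To our knowledge, Minkowski valuations have not been classified on either space of finite functions, and it has remained open whether Theorem~\ref{thm:clm} needs monotonicity. The classification on log-concave functions in \cite{M_log} assumes homogeneity instead, and the functional Hadwiger theorem \cite{CLM_had} assumes invariance under the addition of constants.

We solve both problems. For a pair $\zeta=(\zeta_1,\zeta_2)\in\mathcal F^2$ with $\zeta_1\ge0$, define $\oM_\zeta(u)\in\Kn$ by
$$h(\oM_\zeta(u),z)=\int_{\Rn}\Big(\zeta_1(\theta_u(y))\,|y\cdot z|+\zeta_2(\theta_u(y))\,y\cdot z\Big)\d y.$$
If $u$ is the gauge function of a body $K$ with $0\in\interior K$, then $\oM_\zeta(u)=\zeta_1(0)\oM K^*+\zeta_2(0)\om(K^*)$, where $K^*$ is the polar body.

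\begin{theorem}\label{thm:contra}
For $n\ge3$, a map $\oZ:\CVsf\to\Kn$ is a continuous, $\SLn$ contravariant and translation invariant Minkowski valuation if and only if there are $\nu\in\mathcal N_{n-1}$ and $\zeta\in\mathcal F^2$ with $\zeta_1\ge0$ such that
$$\oZ(u)=\Pi_\nu(u)+\oM_\zeta(u)$$
for every $u\in\CVsf$.
\end{theorem}

One might expect a covariant counterpart of $\oM_\zeta$ that extends $K\mapsto\Pi K^*$. There is none.

\begin{theorem}\label{thm:co}
For $n\ge3$, a map $\oZ:\CVsf\to\Kn$ is a continuous, $\SLn$ covariant and translation invariant Minkowski valuation if and only if $\oZ=\oD_\nu$ for some $\nu\in\mathcal N_1$.
\end{theorem}

\begin{theorem}\label{thm:other}
Theorems~\ref{thm:contra} and~\ref{thm:co} hold without change on $\CVcf$. On $\CVc$ and $\CVs$ they hold with $\zeta=0$. In particular, Theorem~\ref{thm:clm} is true without monotonicity.
\end{theorem}

Finite convex functions can in turn be mapped into $\Sob$. This removes both homogeneity assumptions from Ludwig's theorem. It also gives the covariant classification on $\Sob$, whose absence is noted in \cite{CLM_mink}. For recent work on tensor valuations on Sobolev spaces, see \cite{GaoMa}.

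\begin{theorem}\label{thm:sob}
For $n\ge3$, a map $\oZ:\Sob\to\Kn$ is a continuous, $\SLn$ contravariant and translation invariant Minkowski valuation if and only if there is a non-decreasing Lipschitz function $G:\R\to\R$ with $G(0)=0$ such that
$$\oZ(f)=\Pi\langle G\circ f\rangle$$
for every $f\in\Sob$. The only continuous, $\SLn$ covariant and translation invariant Minkowski valuation on $\Sob$ is $f\mapsto\{0\}$.
\end{theorem}

The idea that links these spaces is taken from Mussnig \cite{M_super}. Composition with a monotone function of one variable respects the valuation property and commutes with the group action, so a valuation can be pulled back to a space where a classification is available. In \cite{M_super} that classification was already known. Here it has to be proved first, and the main new step is to test on sums $f_1(x_1)+\dots+f_n(x_n)$. Such sums rule out the unwanted terms. They also show that the convexity of $\oZ(u)$ alone forces $\nu\ge0$. We do not treat the planar case.

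\begin{remark*}
The Legendre transform exchanges covariance and contravariance, and it turns translations into additions of linear functions. Hence, the continuous Minkowski valuations on $\CVsf$ that are invariant under the addition of linear functions are $u\mapsto\Pi_\nu(u^*)+\oM_\zeta(u^*)$ in the covariant case and $u\mapsto\oD_\nu(u^*)$ in the contravariant case.
\end{remark*}

\section{Convex Functions}

In this section $n\ge1$. Let $\CV$ be the space of proper, lower semicontinuous, convex functions on $\Rn$, and let $u^*(y)=\sup_x(x\cdot y-u(x))$. The function $\Ind_K$ is $0$ on $K$ and $+\infty$ elsewhere. We write $u_\lambda(x)=u(x/\lambda)$ and call $\oZ$ \emph{homogeneous of degree $q$} if $\oZ(u_\lambda)=\lambda^q\oZ(u)$ for all $\lambda>0$. Convergence in $\CV$ means epi-convergence. We need the following known facts.

\begin{lemma}[\cite{RW}, Theorem 7.17]\label{le:epi}
Let $u_k,u\in\CV$, where $\dom u$ has interior points. Then $u_k\to u$ if and only if $u_k$ converges to $u$ pointwise on a dense set. In this case the convergence is uniform on compact subsets of $\interior\dom u$.
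\end{lemma}

\begin{lemma}[\cite{CLM_val}, Lemmas 5, 8 and 12]\label{le:level}
If $u_k\to u$ in $\CVc$, then $\{u_k\le t\}\to\{u\le t\}$ for $t>\min u$, and $\{u_k\le t\}$ is eventually empty for $t<\min u$. There are $\alpha>0$ and $\beta\in\R$ such that $u,u_k\ge\alpha|\cdot|+\beta$ for all $k$. Every continuous function of $\min u$ is a continuous valuation on $\CVc$.
\end{lemma}

\begin{lemma}[\cite{RW}, 11.1, 11.3, 11.8, 11.34; \cite{CLM_hess}, Section 3]\label{le:leg}
The Legendre transform is a continuous involution of $\CV$. A function $u$ is coercive if and only if $0\in\interior\dom u^*$, and super-coercive if and only if $u^*$ is finite. The relations $y\in\partial u(x)$, $x\in\partial u^*(y)$ and $u(x)+u^*(y)=x\cdot y$ are equivalent. If $u\wedge v$ is convex, then $(u\wedge v)^*=u^*\vee v^*$ and $(u\vee v)^*=u^*\wedge v^*$.
\end{lemma}

In particular, $\theta_u(y)=u(\nabla u^*(y))$ wherever $u^*$ is differentiable.

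Let $\Po^n$ be the set of convex polytopes in $\Rn$ with the origin in their interiors. A \emph{cone function} is a function $h_C+t$ with $C\in\Po^n$ and $t\in\R$. Put $\ell_{x,t}(y)=x\cdot y-t$, so that
$$(\ell_{x,t}+\Ind_C)^*=h_C(\cdot-x)+t.$$
We call $u\in\CVcf$ \emph{elementary} if $u^*=\max_{i\le m}\ell_{x_i,t_i}+\Ind_C$ with $C\in\Po^n$ and $t_1<\dots<t_m$.

Reductions to cone functions go back to \cite{L_sob,CLM_val,M_polar}. We need a version that comes with a formula.

\begin{lemma}\label{le:red}
Let $Y:\CVcf\to\R$ be a translation invariant valuation.
\begin{enumerate}
\item[(i)] Let $u^*=(\ell_{0,s}\vee\ell_{x,t})+\Ind_C$ with $s<t$ and $C\in\Po^n$. With $C'=\{y\in C:x\cdot y\le t-s\}$, we have
\begin{equation}\label{eq:two}
Y(u)=Y(h_{C'}+s)-Y(h_{C'}+t)+Y(h_C+t).
\end{equation}
\item[(ii)] If $Y$ vanishes on cone functions, then it vanishes on elementary functions. These are dense in $\CVcf$.
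\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be elementary with $m\ge2$. Put $\ell=\ell_{x_1,t_1}$, $w=\max_{i\ge2}\ell_{x_i,t_i}$ and $C'=\{y\in C:\ell(y)\ge w(y)\}$. Since $\ell(0)>w(0)$, we have $C'\in\Po^n$. Moreover,
$$u^*\wedge(w+\Ind_{C'})=w+\Ind_C,\qquad u^*\vee(w+\Ind_{C'})=\ell+\Ind_{C'}.$$
By Lemma~\ref{le:leg},
$$Y(u)=Y\big((\ell+\Ind_{C'})^*\big)-Y\big((w+\Ind_{C'})^*\big)+Y\big((w+\Ind_C)^*\big).$$
This gives (i) and, by induction on $m$, the first part of (ii).

For arbitrary $u\in\CVcf$, exhaust $\interior\dom u^*$ by an increasing sequence of polytopes $C^k\in\Po^n$. Choose maxima $v_k$ of finitely many affine functions with distinct constant terms such that $|v_k-u^*|\le1/k$ on $C^k$. Then $(v_k+\Ind_{C^k})^*\to u$ by Lemmas~\ref{le:epi} and~\ref{le:leg}.
\end{proof}

For $f_1,\dots,f_n\in\operatorname{Conv_c}(\R,\R)$, let $f_1\oplus\dots\oplus f_n$ be the function $x\mapsto\sum_i f_i(x_i)$. If $Y$ is a continuous, translation invariant valuation on $\CVcf$, then $Y(f_1\oplus\dots\oplus f_n)$ has the same three properties in each $f_i$. If all $f_i$ are cone functions, then the sum is a cone function $h_C+t$ where $C$ is a coordinate box. Applying Lemma~\ref{le:red} to one argument after the other gives the following.

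\begin{lemma}\label{le:sep}
Let $Y(f_1,\dots,f_n)$ be a continuous, translation invariant, real-valued valuation in each $f_i\in\operatorname{Conv_c}(\R,\R)$. If $Y$ vanishes whenever all $f_i$ are cone functions, then $Y=0$.
\end{lemma}

Signs will be determined by the following observation, which follows by comparing one-sided derivatives in direction $y$.

\begin{lemma}\label{le:kink}
Let $y\ne0$. If, near some point of $y^\perp$, a convex function is the sum of $z\mapsto\gamma|y\cdot z|$ and a $C^1$ function, then $\gamma\ge0$.
\end{lemma}

Note that $h(\oM K,\cdot)$ is of class $C^1$ on $\Rn\setminus\{0\}$ by dominated convergence.

\section{Minkowski Valuations on Convex Functions}

We check that the operators in our theorems have the stated properties. Throughout the paper, $(\Phi,q)=(\Pi,n-1)$ in the contravariant case and $(\Phi,q)=(\oD,1)$ in the covariant case. For measures without atoms the next lemma is contained in \cite{CLM_mink}.

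\begin{lemma}\label{le:Phi}
Let $\nu\ge0$ be a Radon measure on $\R$ with $\int_0^\infty t^q\d\nu(t)<\infty$. Then $\Phi_\nu$ is a translation invariant Minkowski valuation on $\CVc$. It is homogeneous of degree $q$, transforms under $\SLn$ as $\Phi$ does, and is continuous at every $u$ with $\nu(\{\min u\})=0$. Furthermore,
\begin{equation}\label{eq:Phicone}
\Phi_\nu(h_C+t)=\int_\R(s-t)_+^q\d\nu(s)\;\Phi C^*.
\end{equation}
\end{lemma}

\begin{proof}
The quantity $h(\Phi K,z)$ is non-negative, increasing, continuous and $q$-homogeneous in $K$. Finiteness and continuity therefore follow from Lemma~\ref{le:level} and dominated convergence. The other properties hold for each level separately, and $\{h_C+t\le s\}=(s-t)C^*$ for $s\ge t$.
\end{proof}

Differentiating \eqref{eq:Phicone} $q+1$ times in $t$, in the sense of distributions, shows that $\Phi_\nu$ determines $\nu$.

The scalar integrals of $\zeta\circ\theta_u$ were studied in \cite{M_polar}. We use the following pointwise properties.

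\begin{lemma}\label{le:theta}
Let $n\ge1$ and $u_k,u,v\in\CVcf$.
\begin{enumerate}
\item[(i)] If $u_k\to u$, then $\theta_{u_k}\to\theta_u$ almost everywhere. The functions $\theta_{u_k}$ are uniformly bounded below, and for each $T\in\R$ the sets $\{\theta_{u_k}\le T\}$ are uniformly bounded.
\item[(ii)] If $u\wedge v$ is convex, then $(\theta_{u\vee v}(y),\theta_{u\wedge v}(y))$ is a permutation of $(\theta_u(y),\theta_v(y))$ for almost every $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\theta_{u_k}\ge\min u_k$. The sets $\{u_k\le T\}$ lie in a fixed ball, near which the $u_k$ are uniformly Lipschitz. If $\theta_{u_k}(y)\le T$, then $y$ is a subgradient of $u_k$ at the point $x_k=\nabla u_k^*(y)$ of this ball. This proves the bounds.

Fix $y$ at which $\theta_u$ and all $\theta_{u_k}$ are defined. If $\theta_{u_k}(y)$ has a finite limit along a subsequence, we may assume that $x_k\to x$ along it. Then $y\in\partial u(x)$, so $y\in\dom u^*$ and $x=\nabla u^*(y)$, and the limit is $u(x)=\theta_u(y)$. This settles the case $y\notin\dom u^*$. If $y\in\interior\dom u^*$, then $u_k^*\to u^*$ uniformly near $y$. Hence $\theta_{u_k}(y)$ is bounded for large $k$, and it converges to $\theta_u(y)$.

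(ii) Take $y$ outside the boundaries of the domains of the four conjugates such that all four values are defined, and use Lemma~\ref{le:leg}. If $u^*(y)\ne v^*(y)$, the strict inequality persists near $y$ and the claim follows. If $u^*(y)=v^*(y)<\infty$, the differentiability of $u^*\vee v^*$ forces $\nabla u^*(y)=\nabla v^*(y)$, so the four values agree. In the remaining case they are all infinite.
\end{proof}

\begin{lemma}\label{le:M}
For $\zeta\in\mathcal F^2$ with $\zeta_1\ge0$, the map $\oM_\zeta$ is a continuous, $\SLn$ contravariant and translation invariant Minkowski valuation on $\CVcf$. It is homogeneous of degree $-n-1$, and
$$\oM_\zeta(h_C+t)=\zeta_1(t)\oM C+\zeta_2(t)\om(C).$$
\end{lemma}

\begin{proof}
The integrand is sublinear in $z$. Lemma~\ref{le:theta} gives finiteness, continuity and the valuation property. Translating $u$ does not change $\theta_u$, and $\theta_{u\circ\phi^{-1}}=\theta_u\circ\phi^t$ for invertible linear $\phi$. Finally, $\theta_{h_C+t}$ equals $t$ in $\interior C$ and $+\infty$ outside $C$.
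\end{proof}

Lemmas~\ref{le:Phi} and~\ref{le:M} prove the sufficiency in Theorems~\ref{thm:contra}, \ref{thm:co} and~\ref{thm:other}.

The next lemma is a form of Williamson's theorem on multiply monotone functions \cite{Williamson}. Write $\Delta_\delta\psi(t)=\psi(t)-\psi(t+\delta)$.

\begin{lemma}\label{le:will}
Let $\psi\in C(\R)$ tend to $0$ at $+\infty$, and let $\Delta_\delta^{q+1}\psi\ge0$ for all $\delta>0$. Then $\psi(t)=\int_\R(s-t)_+^q\d\nu(s)$ for a Radon measure $\nu\ge0$.
\end{lemma}

\begin{proof}
Since $\Delta_\delta^{j-1}\psi(t)=\sum_{k\ge0}\Delta_\delta^j\psi(t+k\delta)$, the differences of lower order are non-negative as well. Thus the distributions $\psi_j=(-1)^j\psi^{(j)}$ are non-negative for $0\le j\le q+1$. So $\nu=\psi_{q+1}/q!$ is a Radon measure, and $\psi_0,\dots,\psi_q$ are non-negative, non-increasing functions. For $1\le j\le q$, the function $\psi_j$ tends to $0$, since otherwise $\psi_{j-1}$ would become negative. Now integrate $q+1$ times from $+\infty$ and use Tonelli's theorem.
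\end{proof}

\section{Super-Coercive Approximations}

Following \cite{M_super}, we compose with convex functions that are the identity up to a high level and grow superlinearly afterwards. We use a dyadic sequence instead of the factorial one of that paper, because consecutive terms then differ by a single break point.

For $k\in\N$, put $p_k(r)=r+(r-2^k)_+$. Let $g_k(r)=r$ for $r\le2^k$, let
$$g_k(2^k+j2^{k-1})=2^{k+j},\qquad j=0,1,2,\dots,$$
and let $g_k$ be affine between these points.

\begin{lemma}\label{le:g}
Each $g_k$ is a convex, increasing homeomorphism of $\R$, and
$$g_k=g_{k+1}\circ p_k\ge g_{k+1}.$$
The map $u\mapsto g_k\circ u$ is continuous from $\CVcf$ to $\CVsf$. It commutes with $\vee$, $\wedge$ and affine changes of the variable. Moreover, $g_k\circ u\to u$ as $k\to\infty$.
\end{lemma}

\begin{proof}
The successive slopes of $g_k$ are $1,2,4,\dots$, so $g_k$ is convex and $g_k(r)/r\to\infty$. For $j\ge1$ we have $p_k(2^k+j2^{k-1})=2^{k+1}+(j-1)2^k$. Hence $g_k$ and $g_{k+1}\circ p_k$ agree on $(-\infty,2^k]$ and at the break points of $g_k$, and both are affine in between. Since $u\ge\alpha|\cdot|+\beta$ with $\alpha>0$, the function $g_k\circ u$ is super-coercive. The rest is clear, as finite convex functions converge precisely when they converge pointwise.
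\end{proof}

\section{Classification of Minkowski Valuations on $\CVcf$}\label{se:coercive}

In this section $n\ge3$, and $\oZ:\CVcf\to\Kn$ is a continuous, translation invariant Minkowski valuation that is $\SLn$ contravariant or covariant. For $C\in\Po^n$ we put $P=C$ in the contravariant case and $P=C^*$ in the covariant case.

\begin{lemma}\label{le:cone}
There are $a_+,a_-,b_1,b_2,c\in C(\R)$, all non-negative except possibly $b_2$, such that
$$\oZ(h_C+t)=a_+(t)P+a_-(t)(-P)+b_1(t)\oM P+b_2(t)\om(P)+c(t)\,\Pi P^*$$
for every $C\in\Po^n$ and $t\in\R$.
\end{lemma}

These are the operators from Ludwig's homogeneous classification \cite{L_areas}. Since $\oZ$ need not be homogeneous, we prove the lemma in the Appendix.

Put $W(u)=h(\oZ(u),\cdot)$. For a cone function $u$, write $W(u)=W_a(u)+W_b(u)+W_c(u)$, collecting the terms with $a_\pm$, with $b_1,b_2$ and with $c$. Since $(h_C+t)_\lambda=h_{C/\lambda}+t$,
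$$W(u_\lambda)=\lambda^{\varepsilon}W_a(u)+\lambda^{\varepsilon(n+1)}W_b(u)+\lambda^{\varepsilon(1-n)}W_c(u),$$
where $\varepsilon=-1$ in the contravariant case and $\varepsilon=1$ in the covariant case. For $\lambda=1,2,4$ these equations form an invertible Vandermonde system. We use this system to define $W_a,W_b,W_c$ on all of $\CVcf$. Each of them is then a continuous, translation invariant, function-valued valuation that transforms under $\SLn$ as $W$ does.

For $r>0$ let
$$C_r=[-1,r]\times[-1,1]^{n-1},\qquad C_r^*=\conv\{-e_1,e_1/r,\pm e_2,\dots,\pm e_n\}.$$
Put $b_\pm=b_1\pm b_2$. Let $\rho=r$ in the contravariant case and $\rho=1/r$ in the covariant case. Then
\begin{equation}\label{eq:box}
\begin{aligned}
W_a(h_{C_r}+t)(\pm e_1)&=a_\pm(t)\rho+a_\mp(t),\\
W_b(h_{C_r}+t)(\pm e_1)&=\kappa\big(b_\pm(t)\rho^2+b_\mp(t)\big),\\
W_c(h_{C_r}+t)(e_2)&=\kappa'c(t)(1+1/\rho),
\end{aligned}
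\end{equation}
where $\kappa,\kappa'>0$ depend only on $n$ and on the case.

\begin{lemma}\label{le:tail}
The functions $a_\pm,b_\pm,c$ tend to $0$ at $+\infty$. In the contravariant case $a_\pm,b_\pm\in\mathcal F$. In the covariant case $c\in\mathcal F$.
\end{lemma}

\begin{proof}
Let $0<t_j\to\infty$, let $r_j\ge1$ be arbitrary, and define $u_j$ by
$$u_j^*(y)=t_j(y_1-1)_++\Ind_{C_{r_j}}(y).$$
Then $u_j^*\to\Ind_{C_1}$ pointwise, so $u_j\to h_{C_1}$. Formula \eqref{eq:two} applies with $s=0$ and $C'=C_1$. Together with \eqref{eq:box} and the continuity of $W_a,W_b,W_c$, it shows that
$$a_\pm(t_j)(\rho_j-1),\qquad b_\pm(t_j)(\rho_j^2-1),\qquad c(t_j)(1/\rho_j-1)$$
tend to $0$. The choice $r_j=2$ gives the first claim. For the functions in the other two claims, the factor in parentheses is unbounded in $r_j$. If one of these functions were non-zero at every $t_j$, large $r_j$ would give a contradiction.
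\end{proof}

The next lemma uses that $|x|^2$ is rotation invariant and is also a sum of functions of one variable.

\begin{lemma}\label{le:round}
In the contravariant case $a_+=a_-=0$. In the covariant case $c=0$.
\end{lemma}

\begin{proof}
Let $U=W_a$ in the contravariant case and $U=W_c$ in the covariant case. If $C$ is a coordinate box, so are $-C$ and $\Pi C$. Hence
$$U(u)(e_1+e_2)=U(u)(e_1)+U(u)(e_2)$$
for $u=h_C+t$. By Lemma~\ref{le:sep} this holds for all $u=f_1\oplus\dots\oplus f_n$, and in particular for $v_t(x)=|x|^2/2+t$. By rotation equivariance, $U(v_t)$ is a multiple of the Euclidean norm. Since $\sqrt2\ne2$, we obtain $U(v_t)=0$.

We now compute $U(v_t)(e_1)$ in another way. Let $u=f_1\oplus\dots\oplus f_n$. In the contravariant case, with $m=\sum_{i\ge2}\min f_i$, we claim that
$$U(u)(e_1)=\int_0^\infty a_+(\theta_{f_1}(y)+m)\d y+\int_{-\infty}^0a_-(\theta_{f_1}(y)+m)\d y.$$
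In the covariant case we claim that
$$U(u)(e_1)=\int_{\R^{n-1}}c\Big(\min f_1+\sum_{i\ge2}\theta_{f_i}(y_i)\Big)\d y_2\cdots\d y_n.$$
By Lemmas~\ref{le:level}, \ref{le:theta} and~\ref{le:tail}, the right-hand sides are continuous, translation invariant valuations in each $f_i$. If all $f_i$ are cone functions and $u=h_C+t$, they equal $a_+(t)h(C,e_1)+a_-(t)h(-C,e_1)$ and $c(t)h(\Pi C,e_1)$, respectively. So both claims follow from Lemma~\ref{le:sep}.

For $f(x)=x^2/2$ we have $\theta_f(y)=y^2/2$. Thus, for all $t$,
$$\int_0^\infty(a_++a_-)(t+y^2/2)\d y=0\quad\text{or}\quad\int_{\R^{n-1}}c(t+|y|^2/2)\d y=0,$$
according to the case. The lemma follows because $a_\pm$ and $c$ are continuous and non-negative.
\end{proof}

\begin{lemma}\label{le:flat}
In the covariant case $b_1=b_2=0$ and $a_+=a_-$.
\end{lemma}

\begin{proof}
Fix $t$. For $0\le\delta<1$ define $w_\delta$ by $w_\delta^*=(\ell_{0,t-\delta}\vee\ell_{e_1,t})+\Ind_{C_1}$. Then $w_\delta\to w_0$ as $\delta\to0$. For $\delta>0$, formula \eqref{eq:two} with $C'=C_\delta$ and \eqref{eq:box} give
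\begin{align*}
W_b(w_\delta)(\pm e_1)&=\kappa\,\frac{b_\pm(t-\delta)-b_\pm(t)}{\delta^2}+O(1),\\
W_a(w_\delta)(\pm e_1)&=\frac{a_\pm(t-\delta)-a_\pm(t)}{\delta}+a_+(t)+a_-(t)+o(1).
\end{align*}
The left-hand sides converge as $\delta\to0$. Hence $b_\pm$ has left derivative $0$ at $t$.

The function $w_0^*(y)-y_1/2$ is even in each coordinate. So a translate of $w_0$ is invariant under $\operatorname{diag}(-1,-1,1,\dots,1)$, and therefore $W_a(w_0)(e_1)=W_a(w_0)(-e_1)$. Thus $a_+-a_-$ also has left derivative $0$ at $t$. A continuous function whose left derivative vanishes everywhere is constant, and the constants are $0$ by Lemma~\ref{le:tail}.
\end{proof}

Put $\psi=c$ and $\zeta=(b_1,b_2)$ in the contravariant case. Put $\psi=a_+$ and $\zeta=0$ in the covariant case. We have shown that $\zeta\in\mathcal F^2$, $\zeta_1\ge0$ and
\begin{equation}\label{eq:conefinal}
\oZ(h_C+t)=\psi(t)\,\Phi C^*+\oM_\zeta(h_C+t).
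\end{equation}
The following lemma takes the place of the monotonicity assumption.

\begin{lemma}\label{le:mono}
We have $\Delta_\delta^{q+1}\psi\ge0$ for every $\delta>0$.
\end{lemma}

\begin{proof}
Let $m=q+1$, so that $m=n$ or $m=2$. Put $A_i=[-i-1,i+1]$ and $J_i=[-i-1,1]$. For $i\le m$ define $f_i$ by $f_i^*(y)=\delta(y-1)_++\Ind_{A_i}(y)$, and for $i>m$ let $f_i=h_{A_i}$. By \eqref{eq:two}, every translation invariant valuation $Y$ in one variable satisfies
$$Y(f_i)=Y(h_{J_i})-Y(h_{J_i}+\delta)+Y(h_{A_i}+\delta),\qquad i\le m.$$
For $S\subseteq\{1,\dots,m\}$, let $C_S$ be the box with sides $J_i$ for $i\in S$ and $A_i$ for $i\notin S$. Let $u=f_1\oplus\dots\oplus f_n+t$. Expanding in each of the first $m$ variables and using \eqref{eq:conefinal}, we get
$$W(u)=\sum_S\Delta_\delta^{|S|}\psi\big(t+(m-|S|)\delta\big)\,h(\Phi C_S^*,\cdot)+R.$$
Here $R$ comes from moment bodies and moment vectors, so it is $C^1$ away from the origin. The term with $|S|=m$ has coefficient $\Delta_\delta^m\psi(t)$. By Lemma~\ref{le:kink}, it suffices to find a point where this term alone has a kink.

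In the contravariant case, $h(\Pi C_S^*,z)$ is a linear combination, with positive coefficients, of the functions $|y\cdot z|$, where $y$ runs over the vertices of $C_S$. The $i$th coordinate of such a vertex is $1$ or $\pm(i+1)$. So the only vertex parallel to $y_0=(1,\dots,1)$ is $y_0$ itself, and it occurs only for $|S|=n$. Any point of $y_0^\perp$ outside the other hyperplanes $y^\perp$ will do.

In the covariant case, for $z$ near $e_1+e_2$,
$$h(\oD C_S^*,z)=\max\{z_1/\beta_1,z_2/\beta_2\}+z_1/2,$$
where $\beta_i=1$ for $i\in S$ and $\beta_i=i+1$ otherwise. This is linear near $e_1+e_2$ unless $S=\{1,2\}$. In that case it is $|z_1-z_2|/2$ plus a linear function.
\end{proof}

\begin{lemma}\label{le:coercive}
There is $\nu\in\mathcal N_q$ such that $\oZ=\Phi_\nu+\oM_\zeta$ on $\CVcf$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{le:tail}, \ref{le:mono} and~\ref{le:will}, we have $\psi(t)=\int(s-t)_+^q\d\nu(s)$ with $\nu\ge0$. Taking $t=0$ gives the moment condition. By \eqref{eq:Phicone} and \eqref{eq:conefinal}, the valuations $\oZ$ and $\Phi_\nu+\oM_\zeta$ agree on cone functions. By Lemmas~\ref{le:red}, \ref{le:Phi} and~\ref{le:M}, they agree at every $u$ with $\nu(\{\min u\})=0$.

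Apply this to $u=\operatorname{dist}(\cdot,B^n)+t$, where $B^n$ is the unit ball. It follows that
$$t\mapsto\int_{[t,\infty)}(1+s-t)^q\d\nu(s)$$
agrees with a continuous function outside a countable set. Its one-sided limits at $t$ differ by $\nu(\{t\})$. So $\nu$ has no atoms, and the two valuations agree everywhere.
\end{proof}

\section{Classification of Minkowski Valuations on $\CVsf$ and $\Sob$}

Let $n\ge3$, and let $\oZ:\CVsf\to\Kn$ be a continuous, translation invariant Minkowski valuation that is $\SLn$ contravariant or covariant. By Lemma~\ref{le:g}, the map $u\mapsto\oZ(g_k\circ u)$ has the same properties on $\CVcf$. Lemma~\ref{le:coercive} yields $\nu_k\in\mathcal N_q$ and $\zeta^k\in\mathcal F^2$ with $\zeta_1^k\ge0$ such that
\begin{equation}\label{eq:Zk}
\oZ(g_k\circ u)=\Phi_{\nu_k}(u)+\oM_{\zeta^k}(u)
\end{equation}
for all $u\in\CVcf$. In the covariant case $\zeta^k=0$.

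\begin{lemma}\label{le:glue}
The image $\nu$ of $\nu_k$ under $g_k$ does not depend on $k$, and the sequence $\zeta^k$ is eventually constant.
\end{lemma}

\begin{proof}
We have $\oZ(g_k\circ u)=\oZ(g_{k+1}\circ(p_k\circ u))$. Insert $u_\lambda$ and compare the coefficients of $\lambda^q$ and $\lambda^{-n-1}$ in \eqref{eq:Zk}. This gives
$$\Phi_{\nu_k}(u)=\Phi_{\nu_{k+1}}(p_k\circ u),\qquad\oM_{\zeta^k}(u)=\oM_{\zeta^{k+1}}(p_k\circ u).$$
Since $\{p_k\circ u\le p_k(t)\}=\{u\le t\}$ and the measure is determined by the valuation, $\nu_{k+1}$ is the image of $\nu_k$ under $p_k$. This proves the first claim.

For the second claim, take $u=h_C+t$ with $\om(C)\ne0$. If $t\ge2^k$, then $p_k\circ u=h_{2C}+p_k(t)$. If $t<2^k$, the maximum of $x\cdot y-p_k(u(x))$ over $x$ is attained only at $0$ for $y\in\interior C$, and only on $\{u=2^k\}$ for $y\in\interior(2C)\setminus C$. So, almost everywhere, $\theta_{p_k\circ u}$ equals $t$ on $C$, equals $2^k$ on $2C\setminus C$ and is infinite elsewhere. Comparing even and odd parts in $z$, we obtain
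\begin{equation}\label{eq:rec}
\zeta^k(t)=\begin{cases}
\zeta^{k+1}(t)+(2^{n+1}-1)\,\zeta^{k+1}(2^k),&t<2^k,\\
2^{n+1}\zeta^{k+1}(p_k(t)),&t\ge2^k.
\end{cases}
\end{equation}

Choose $T$ such that $\zeta^1$ vanishes on $\{g_1\ge T\}$. We show by induction that $\zeta^k$ vanishes on $\{g_k\ge T\}$. Let $g_{k+1}(s)\ge T$ and $t=p_k^{-1}(s)$. Then $g_k(t)\ge T$, so $\zeta^k(t)=0$. If $s\ge2^k$, the second line of \eqref{eq:rec} gives $\zeta^{k+1}(s)=0$. If $s<2^k$, then $t=s$, and $\zeta^{k+1}(2^k)=0$ by the case just treated. The first line now gives $\zeta^{k+1}(s)=0$.

Since $g_k(t)\ge t$, every $\zeta^k$ vanishes on $[T,\infty)$. By \eqref{eq:rec}, we have $\zeta^{k+1}=\zeta^k$ as soon as $2^k\ge T$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:contra} and~\ref{thm:co}}

Only necessity remains. Let $\nu$ be as in Lemma~\ref{le:glue}; it is a Radon measure without atoms. Let $\zeta$ be the eventual value of $\zeta^k$. For $u\in\CVsf$ and large $k$, equation \eqref{eq:Zk} reads
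$$h(\oZ(g_k\circ u),z)=\int_\R h(\Phi\{g_k\circ u\le s\},z)\d\nu(s)+h(\oM_\zeta(u),z).$$
The sets $\{g_k\circ u\le s\}$ increase with $k$ and equal $\{u\le s\}$ once $2^k\ge s$. The continuity of $\oZ$ and monotone convergence give
$$h(\oZ(u),z)=\int_\R h(\Phi\{u\le s\},z)\d\nu(s)+h(\oM_\zeta(u),z).$$
In particular, the integral is finite for every $u\in\CVsf$.

As in \cite{M_super}, a radial function yields the moment condition. Suppose that $\int_0^\infty s^q\d\nu(s)=\infty$. Choose $s_j\ge2^j$ with $\int_0^{s_j}s^q\d\nu(s)\ge j2^{jq}$ and put
$$r(s)=\sum_{j\ge1}2^{-j}\min\{s,s_j\},\qquad s\ge0.$$
The function $r$ is concave, strictly increasing and unbounded, and $r(s)/s\to0$ as $s\to\infty$. Thus $u(x)=r^{-1}(|x|)$ belongs to $\CVsf$, and $\{u\le s\}=r(s)B^n$. But $\int_0^\infty r(s)^q\d\nu(s)\ge j$ for every $j$, a contradiction. Hence $\nu\in\mathcal N_q$.\hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:other}}

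For $\CVcf$, necessity is Lemma~\ref{le:coercive}. Let $\oZ$ be defined on $\CVc$ or $\CVs$. Its restriction to $\CVsf$ is of the form $\Phi_\nu+\oM_\zeta$. For $u\in\CVsf$ and $\lambda\to0$, the conjugates $u^*(\lambda\,\cdot)$ of $u_\lambda$ tend to the constant $u^*(0)$. So $u_\lambda\to\Ind_{\{0\}}+\min u$, and
$$\oZ(u_\lambda)=\lambda^q\Phi_\nu(u)+\lambda^{-n-1}\oM_\zeta(u)$$
stays bounded. Therefore $\oM_\zeta(u)=\{0\}$, and $\oZ=\Phi_\nu$ on $\CVsf$.

Every $u\in\CVc$ is the limit of the finite, coercive functions $(u^*+|\cdot|^2/k)^*$, which are super-coercive if $u$ is. Every finite, coercive function is a limit of elements of $\CVsf$ by Lemma~\ref{le:g}. By continuity, $\oZ=\Phi_\nu$ on the whole space.\hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:sob}}

Let $G$ be as in the theorem, with Lipschitz constant $L$. The chain rule gives
$$h(\Pi\langle G\circ f\rangle,z)=\int_{\Rn}G'(f)\,|z\cdot\nabla f|\d x,$$
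and all required properties except continuity are immediate. Continuity is a case of the known continuity of superposition operators (cf.\ \cite{MM}), and can be seen directly. The functional $f\mapsto\|z\cdot\nabla(G\circ f)\|_1$ is lower semicontinuous, because $f\mapsto G\circ f$ is continuous in $L^1$. The same holds with $s\mapsto Ls-G(s)$ in place of $G$. The sum of the two functionals is $L\|z\cdot\nabla f\|_1$, which is continuous. So both are continuous.

Conversely, let $\oZ$ be a continuous, translation invariant, contravariant or covariant Minkowski valuation on $\Sob$, and put $W(f)=h(\oZ(f),\cdot)$. The body $\oZ(0)$ is $\SLn$ invariant and hence equals $\{0\}$. So $\oZ(f)=\oZ(f\vee0)+\oZ(f\wedge0)$. Since $f\mapsto\oZ(-f)$ has the same properties as $\oZ$, it suffices to treat $f\ge0$ and to construct $G$ on $[0,\infty)$.

This time we compose with $r\mapsto(-r)_+$ and put $\iota(u)=(-u)\vee0$. The map $\iota:\CVcf\to\Sob$ exchanges $\vee$ and $\wedge$. It is continuous. Indeed, if $u_k\to u$, then the functions $\iota(u_k)$ have uniformly bounded supports and Lipschitz constants, $\nabla u_k\to\nabla u$ almost everywhere, and $\nabla u=0$ almost everywhere on $\{u=0\}$. By Lemma~\ref{le:coercive},
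$$\oZ\circ\,\iota=\Phi_\nu+\oM_\zeta.$$
As $\lambda\to0$, the Sobolev norm of $\iota(u_\lambda)$ is $O(\lambda^{n-1})$. As in the previous proof, this forces $\oM_\zeta=\{0\}$. Since $\iota(|\cdot|)=0$, the measure $\nu$ vanishes on $(0,\infty)$.

Next, we show that $\oZ\circ\,\iota$ determines $\oZ$ on non-negative functions. By density, it suffices to consider a compactly supported, continuous, piecewise affine $f\ge0$. Let $L>0$ be a Lipschitz constant of $f$. Let $\sigma_1,\dots,\sigma_m$ be $n$-simplices that cover its support, such that $f$ agrees with an affine function $l_i$ on $\sigma_i$. Then
$$v_i=2L\operatorname{dist}(\cdot,\sigma_i)-l_i$$
belongs to $\CVcf$, and $-v_i\le f$ with equality on $\sigma_i$. Thus $f=\bigvee_i\iota(v_i)$. Inclusion-exclusion in the lattice $\Sob$ gives
$$W(f)=\sum_{\emptyset\ne S\subseteq\{1,\dots,m\}}(-1)^{|S|-1}\,W\Big(\iota\Big(\bigvee_{i\in S}v_i\Big)\Big),$$
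which proves the claim.

In the covariant case, let $f_N$ be a sum of $N$ translates of $\iota(u_{1/N})$ with disjoint supports. Its norm is $O(N^{2-n})$, so $f_N\to0$. On the other hand, $\oZ(f_N)=N\oD_\nu(u_{1/N})=\oD_\nu(u)$. Hence $\oD_\nu$ is trivial, and so is $\oZ$.

In the contravariant case, put $G(s)=\frac12\nu([-s,0])$ for $s\ge0$. We show that $G$ is Lipschitz. Let $0<a<b$ with $\Gamma=G(b)-G(a)>0$. Choose $f_0\ge0$ of arbitrarily small norm that equals $a$ on some cube. For $N\in\N$ let $\rho=(N\Gamma)^{-1/(n-1)}$ and
$$u(x)=-b+(b-a)(|x|/\rho-1)_+.$$
The support of $\iota(u)$ has radius $\rho(1+b/(b-a))$, and $N^{1/n}\rho\to0$. So for large $N$ we have $\rho\le1$, and there are $N$ translates of $\iota(u)$ with disjoint supports in the cube. Let $f$ be the maximum of $f_0$ and these translates. Since $\iota(u)\wedge a=\iota(u\vee(-a))$, the valuation property gives
$$W(f)(e_1)-W(f_0)(e_1)=N\int_{-b}^{-a}h(\Pi\{u\le t\},e_1)\d\nu(t)\ge2V_{n-1}(B^{n-1}),$$
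where we used that $\rho B^n\subseteq\{u\le t\}$ for $t\ge-b$. The difference $f-f_0$ is a sum of $N$ translates of $(\iota(u)-a)_+$. Its norm is therefore at most a dimensional constant times
$$N(b-a)\rho^{n-1}=(b-a)/\Gamma.$$
If $G$ were not Lipschitz, both $f$ and $f_0$ could be taken arbitrarily close to $0$. This contradicts the continuity of $\oZ$.

Finally, the co-area formula gives
$$h(\Pi\langle G\circ\iota(u)\rangle,z)=\int_0^\infty2G'(s)\,h(\Pi\{u\le-s\},z)\d s=h(\Pi_\nu(u),z)$$
for every $u\in\CVcf$. So $\oZ$ and $f\mapsto\Pi\langle G\circ f\rangle$ agree on the image of $\iota$, and hence for all $f\ge0$.\hfill\qedsymbol

\section*{Appendix}

We prove Lemma~\ref{le:cone}. The reduction to prisms is a polar form of Ludwig's reduction to double pyramids \cite{L_origin}, which is also the basis of \cite{HP_centro,HP_moments,HP_tensor}. We use the following results, collected in \cite[Theorems 1.4 and 1.5]{HP_tensor}.

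\begin{theorem*}[Haberl and Parapatits \cite{HP_centro,HP_moments}]
Let $d\ge2$. Every measurable, $\operatorname{SL}(d)$ invariant valuation $\Po^d\to\R$ is a linear combination of $1$, $V_d(E)$ and $V_d(E^*)$. Every measurable, $\operatorname{SL}(d)$ covariant valuation $\Po^d\to\R^d$ is a multiple of $\om(E)$ if $d\ge3$. If $d=2$, it is a linear combination of $\om(E)$ and of $\om(E^*)$ rotated by $\pi/2$.
\end{theorem*}

Fix $t$ and put $d=n-1$. We use $Q=P^*$ as the variable and write $\Psi(Q)=h(\oZ(h_C+t),\cdot)$. If $C\cup C'$ is convex, then $h_{C\cup C'}=h_C\vee h_{C'}$ and $h_{C\cap C'}=h_C\wedge h_{C'}$, and polarity exchanges union and intersection. So in both cases $\Psi$ is a continuous valuation on $\Po^n$, and
\begin{equation}\label{eq:equiv}
\Psi(\phi Q)(z)=\Psi(Q)(\phi^{-1}z),\qquad\phi\in\SLn.
\end{equation}
Put $\mu(Q)=\Psi(Q)(e_n)$.

Let $E\in\Po^d$, and let $v,v'$ be maxima of finitely many affine functions on $\R^d$. Call the pair $(v,v')$ \emph{admissible} if $v(0),v'(0)<0$ and $v+v'\le0$ on $E$. In this case
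$$[E,v,v']=\{(y,r):y\in E,\ v'(y)\le r\le-v(y)\}$$
belongs to $\Po^n$. We call it a \emph{prism} if $v$ and $v'$ are affine.

\medskip\noindent\emph{Step 1: An exchange identity.}
Let all four pairs $(v_i,v_j')$ with $i,j\in\{1,2\}$ be admissible, and put $w=v_1\vee v_2$ and $w'=v_1'\vee v_2'$. The polytopes $[E,v_i,w']$ and $[E,w,v_j']$ have union $[E,v_i,v_j']$ and intersection $[E,w,w']$. So $\mu[E,v_i,v_j']$ is a function of $i$ plus a function of $j$, that is,
\begin{equation}\label{eq:exchange}
\mu[E,v_1,v_1']+\mu[E,v_2,v_2']=\mu[E,v_1,v_2']+\mu[E,v_2,v_1'].
\end{equation}

\medskip\noindent\emph{Step 2: The slopes of a prism do not matter.}
The shears $(y,r)\mapsto(y,r+x\cdot y)$ fix $e_n$ and hence preserve $\mu$. So the difference
$$\mu[E,\ell_{x,s},\ell_{x',s'}]-\mu(E\times[-s',s])$$
depends on $x,x'$ only through $x+x'$. It is defined for $s,s'>0$ with $s+s'\ge h_E(x+x')$. By \eqref{eq:exchange} with $v_1=\ell_{x+x',s}$, $v_2=\ell_{0,s}$ and constant $v_j'$, it does not depend on $s'$. By symmetry it does not depend on $s$. Denote it by $F(E,x+x')$.

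Now use \eqref{eq:exchange} with $v_1=\ell_{x,s}$, $v_1'=\ell_{x',s}$, $v_2=v_2'=\ell_{0,s}$ and large $s$. It shows that $F(E,\cdot)$ is additive. By continuity, $F(E,x)=\xi(E)\cdot x$, where $\xi:\Po^d\to\R^d$ is a continuous valuation. By \eqref{eq:equiv}, $\xi$ is $\operatorname{SL}(d)$ covariant.

The map $\phi_\lambda(y,r)=(\lambda y,\lambda^{-d}r)$ multiplies $\mu$ by $\lambda^d$. It replaces $E$ by $\lambda E$, multiplies $s,s'$ by $\lambda^{-d}$ and multiplies $x,x'$ by $\lambda^{-d-1}$. Hence $\xi$ is homogeneous of degree $2d+1$. The theorem above allows only the degrees $d+1$ and $-3$. So $\xi=0$.

\medskip\noindent\emph{Step 3: The values on prisms.}
By the same theorem,
$$\mu(E\times[-s',s])=\varphi_0(s,s')V_d(E)+\varphi_1(s,s')+\varphi_2(s,s')V_d(E^*)$$
with continuous functions $\varphi_j$. By \eqref{eq:exchange}, each $\varphi_j$ has the form $\eta(s)+\tilde\eta(s')$. The maps $\phi_\lambda$ show that $\varphi_j$ is homogeneous of degree $-j$. So $\eta(\lambda s)-\lambda^{-j}\eta(s)$ does not depend on $s$, that is,
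$$\eta(\lambda s)=\lambda^{-j}\big(\eta(s)-\eta(1)\big)+\eta(\lambda).$$
For $j=0$ this says that $\eta(s)-\eta(1)$ is a multiple of $\log s$. For $j=1,2$, exchanging $\lambda$ and $s$ and taking $\lambda=2$ shows that $\eta(s)$ is a constant plus a multiple of $s^{-j}$. The same holds for $\tilde\eta$, and for $j=1,2$ the two constants cancel by homogeneity. Thus, on every prism $Q=[E,\ell_{x,s},\ell_{x',s'}]$,
\begin{equation}\label{eq:prism}
\mu(Q)=\frac{\alpha_1}{s}+\frac{\alpha_2}{s'}+\Big(\frac{\alpha_3}{s^2}+\frac{\alpha_4}{s'^2}\Big)V_d(E^*)+\Big(\alpha_5+\alpha_6\log\frac{s'}s\Big)V_d(E)
\end{equation}
with constants $\alpha_1,\dots,\alpha_6$.

The polar $P=Q^*$ of this prism is the union of two pyramids with base $E^*$ and heights $1/s$ and $1/s'$. So $h(P,e_n)=1/s$ and $h(-P,e_n)=1/s'$. The numbers $h(\oM P,e_n)$ and $\om(P)\cdot e_n$ equal
$$\frac{s^{-2}+s'^{-2}}{n(n+1)}V_d(E^*)\qquad\text{and}\qquad\frac{s^{-2}-s'^{-2}}{n(n+1)}V_d(E^*).$$
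Also $h(\Pi Q,e_n)=V_d(E)$.

To account for the logarithm, let $Q\in\Po^n$ be arbitrary. For each facet $H$ of $Q$, let $x_H$ be the corresponding vertex of $Q^*$ and let $\omega_H=nV_n(\conv(\{0\}\cup H))$. With $0\log0=0$, put
$$\Lambda(Q)(z)=\sum_H\omega_H\,(x_H\cdot z)\log|x_H\cdot z|.$$
This map satisfies \eqref{eq:equiv}. It is a valuation, being the integral of a fixed function with respect to the support measure of order $n-1$ of $Q$ (see \cite[Section 4.2]{Schneider}). On the prism it takes the value $V_d(E)\log(s'/s)$ at $e_n$. By \eqref{eq:prism}, there are real numbers $a_\pm,b_1,b_2,c$ such that
\begin{align*}
\Theta(Q)(z)=\Psi(Q)(z)&-a_+h(P,z)-a_-h(-P,z)-b_1h(\oM P,z)\\
&-b_2\om(P)\cdot z-c\,h(\Pi Q,z)-\alpha_6\Lambda(Q)(z)
\end{align*}
vanishes whenever $Q$ is a prism and $z=e_n$.

\medskip\noindent\emph{Step 4: $\Theta=0$.}
The function $\Theta(Q)$ is continuous in $z$, so we may assume that the numbers $x_H\cdot z$ are distinct and non-zero. By \eqref{eq:equiv} we may also assume that $z=e_n$. Then $Q=[E,v,v']$, where each of $v,v'$ is a maximum of affine functions with distinct, negative values at $0$.

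If $v$ involves at least two functions, let $\ell$ be the one that is largest at $0$ and let $w$ be the maximum of the others. Then $E'=\{y\in E:\ell(y)\ge w(y)\}$ belongs to $\Po^d$, and
$$Q\cup[E',w,v']=[E,w,v'],\qquad Q\cap[E',w,v']=[E',\ell,v'].$$
The three new polytopes involve fewer affine functions, and $v'$ is treated in the same way. By induction, $\Theta(Q)(e_n)=0$.

\medskip\noindent\emph{Step 5: Signs.}
Let $P\in\Po^n$ be a simplex with vertices $x_0,\dots,x_n$. They are affinely independent, and any three of them are linearly independent since $n\ge3$. So the hyperplanes $x_i^\perp$ and $(x_i-x_j)^\perp$, $i<j$, are distinct. We consider points that lie on exactly one of them, and use that $h(\Pi Q,z)=\frac12\sum_H\omega_H|x_H\cdot z|$.

Near such a point of $x_0^\perp$, the convex function $\Psi(Q)$ is a $C^1$ function plus a positive multiple of
$$\tfrac c2|x_0\cdot z|+\alpha_6(x_0\cdot z)\log|x_0\cdot z|.$$
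Since $\Psi(Q)$ is Lipschitz, $\alpha_6=0$. Lemma~\ref{le:kink} then gives $c\ge0$. Near such a point in the normal cone of the edge $[x_0,x_1]$, the function $\Psi(Q)$ is $a_+\max\{x_0\cdot z,x_1\cdot z\}$ plus a $C^1$ function. So $a_+\ge0$, and the opposite point gives $a_-\ge0$. The width $\Psi(Q/\lambda)(z)+\Psi(Q/\lambda)(-z)$ is non-negative. Dividing it by $\lambda^{n+1}$ and letting $\lambda\to\infty$ gives $b_1\ge0$.

This proves the formula of Lemma~\ref{le:cone} for each $t$. The values on prisms show that the five operators are linearly independent. So their coefficients are fixed linear combinations of finitely many values $h(\oZ(h_C+t),e_n)$, and hence continuous in $t$.\hfill\qedsymbol

\end{document}
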